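\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\Per}{{\rm{Per}}}
\newcommand{\PPer}{{\rm{Per}}^\star}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Instability for a nonlinear free boundary problem]{An elementary proof of instability \\ for a nonlinear free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dipierro, Karakhanyan and Valdinoci showed that, when the Dirichlet energy is coupled with a nonlinear function of the classical or fractional perimeter, the saddle~$xy$ can be a minimizer in a ball without being a minimizer in smaller balls.

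We give a short proof of their theorem, based on two direct computations of perimeters. It uses no compactness, no isoperimetric inequality and no result on nonlocal minimal surfaces.

The argument also gives explicit radii and removes the upper bound on the exponent in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with an energy made of a Dirichlet integral and of a function~$\Phi$ of the perimeter of an interface. For linear~$\Phi$, the problem was studied in~\cite{ACKS} for the classical perimeter and in~\cite{CSV} for the fractional one, and in that case minimality is inherited by subdomains. Dipierro, Karakhanyan and Valdinoci~\cite{DKV} discovered that this can fail when~$\Phi$ is nonlinear. Our purpose is to give a simpler proof of their instability theorem.
\medskip

We work in the plane, with points~$X=(x,y)$, and we identify sets that differ by a null set. Fix~$\sigma\in(0,1]$ and~$\Upsilon\in\left(0,\frac1{100}\right]$. The classical perimeter of a measurable set~$E$ in an open set~$U$ is
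\begin{equation}\label{CLASSICAL}
\Per(E,U):=\sup\left\{\int_E {\rm div}\,V\,dX \;:\; V\in C^1_c(U,\R^2),\ |V|\le1\right\}.
\end{equation}
For~$\sigma\in(0,1)$, the fractional perimeter of~\cite{CRS} is
\begin{equation}\label{FRACTIONAL}
\Per_\sigma(E,U):=L(E\cap U,E^c)+L(E^c\cap U,E\setminus U),\qquad
L(A,B):=\iint_{A\times B}\frac{dX\,dY}{|X-Y|^{2+\sigma}}.
\end{equation}
Thus~$\Per_\sigma(E,U)$ accounts for the pairs in~$E\times E^c$ that have at least one point in~$U$. Our domains are the balls~$B_R$ centered at the origin, for which the definitions of~\cite{DKV} read
$$
\PPer_\sigma(E,B_R):=\begin{cases}
\Per(E,B_{R+\Upsilon}) & \mbox{if }\sigma=1,\\
\Per_\sigma(E,B_R) & \mbox{if }\sigma\in(0,1),
\end{cases}
$$
and
$$
\En_{B_R}(u,E):=\int_{B_R}|\nabla u|^2\,dX+\Phi\Big(\PPer_\sigma(E,B_R)\Big).
$$
Here~$\Phi:[0,+\infty)\to[0,+\infty)$ is nondecreasing, lower semicontinuous and unbounded.

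A measurable function~$u$ and a measurable set~$E$ form an \emph{admissible pair} in~$B_R$ if~$u\in H^1(B_R)$, $\PPer_\sigma(E,B_R)<+\infty$, $u\ge0$ a.e. in~$E$ and~$u\le0$ a.e. in~$E^c$. A \emph{competitor} for~$(u,E)$ is an admissible pair~$(v,F)$ with~$v-u\in H^1_0(B_R)$ and~$F\setminus B_R=E\setminus B_R$. An admissible pair is \emph{minimal} in~$B_R$ if none of its competitors has smaller energy.
\medskip

The example of~\cite{DKV} consists of the saddle and of the cross on which it is positive:
$$
\tilde u(x,y):=xy,\qquad \tilde E:=\{(x,y)\in\R^2 \;:\; xy>0\}.
$$
We prove their result in the following form:

\begin{theorem}[Instability of the saddle]\label{MAIN}
Let~$K_o:=\PPer_\sigma(\tilde E,B_4)$. Then~$2<K_o<+\infty$, and the following holds. Suppose that, for some~$\gamma>0$,
$$
\Phi(t)=t^\gamma\ \mbox{ for }t\in[0,1]\qquad\mbox{and}\qquad \Phi(t)=1\ \mbox{ for }t\in[2,K_o].
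$$
Then~$(\tilde u,\tilde E)$ is a minimal pair in~$B_4$. Moreover, there is~$r_o\in(0,4)$, depending only on~$\sigma$ and~$\Upsilon$, such that~$(\tilde u,\tilde E)$ is not a minimal pair in~$B_r$ for any~$r\in(0,r_o]$.
\end{theorem}

This contains Theorem~1.1 of~\cite{DKV}, with~$R_o=4$. That statement also requires~$\gamma<\frac{4}{2-\sigma}$, a restriction which turns out to be unnecessary. The free boundary equation and the regularity and density estimates of~\cite{DKV} are separate results, and we do not discuss them.
\medskip

We keep the general plan of~\cite[Section~3]{DKV}, which is also described in the survey~\cite{TRENDS}. In a large ball, the constant part of~$\Phi$ reduces the problem to the Dirichlet principle. In a small ball, one cuts off~$\tilde u$ near the origin and lowers the perimeter there. The simplification comes from three changes.

First, the large ball requires a lower bound on the perimeter of the competitors. In~\cite{DKV} this is deduced from a bound on their Dirichlet energy, by compactness, semicontinuity and the relative isoperimetric inequality. We observe that the values of the set outside the ball already force such a bound, so that the function plays no role.

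Second, the small balls require a set with less perimeter than the cross. For~$\sigma\in(0,1)$, its existence is obtained in~\cite{DKV} from the classification of planar nonlocal minimal cones by Savin and Valdinoci~\cite{SV}. For the cross alone, there is a shorter argument due to Caffarelli, presented in~\cite[Section~1.2]{V}: adding a square at the vertex leaves the fractional perimeter unchanged, and the new set violates the Euler--Lagrange equation of~\cite{CRS}. We borrow Caffarelli's square, but we add the opposite square as well. The perimeter then drops by exactly twice the interaction between the two squares, and the Euler--Lagrange equation is no longer needed. We have not found this last step in the literature.

Third, the perturbation in~\cite{DKV} has the same size as the ball. We fix the ball instead, and let the size~$\rho$ of the perturbation tend to zero. The gain in the perimeter term has order~$\rho^{2-\sigma}$ and the cost in Dirichlet energy is~$O(\rho^4)$, whatever the value of~$\gamma$. In this way a single energy comparison covers all~$\sigma$ and~$\gamma$.
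\medskip

Section~\ref{sec:pre} records the perimeter of the cross, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{MAIN}. None of the results cited above is used in the proofs.

\section{Preliminaries}\label{sec:pre}

We write~$P(r):=\PPer_\sigma(\tilde E,B_r)$. Then
\begin{equation}\label{P}
P(r)=\begin{cases}
4(r+\Upsilon) & \mbox{if }\sigma=1,\\
c_\sigma\, r^{2-\sigma} & \mbox{if }\sigma\in(0,1),
\end{cases}
\end{equation}
with~$c_\sigma:=\Per_\sigma(\tilde E,B_1)\in(0,+\infty)$. Indeed, the first line is the length of the two axes in~$B_{r+\Upsilon}$, and the second follows by scaling. To see that~$c_\sigma$ is finite, note that~$X$ interacts only with points at distance at least~$d(X):=\min\{|x|,|y|\}$ from it, whence
$$
c_\sigma\le\frac{2\pi}{\sigma}\int_{B_1}d(X)^{-\sigma}\,dX<+\infty.
$$
In particular, $(\tilde u,\tilde E)$ is admissible and has finite energy in every ball.

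\section{Proof of Theorem~\ref{MAIN}}\label{sec:proof}

\subsection{A lower bound for the perimeter}

We begin by showing that the exterior datum alone forces a definite amount of perimeter:

\begin{lemma}\label{LOWER}
If~$F$ is measurable and~$F\setminus B_R=\tilde E\setminus B_R$, then~$\PPer_\sigma(F,B_R)>\frac12R^{2-\sigma}$.
\end{lemma}

\begin{proof}
Let~$\sigma\in(0,1)$. Each of~$F$ and~$F^c$ fills half of the annulus~$N:=B_{2R}\setminus B_R$, that is, an area of~$\frac{3\pi}{2}R^2$. Any point of~$B_R$ is within distance~$3R$ of any point of~$N$. So, by~\eqref{FRACTIONAL},
\begin{align*}
\Per_\sigma(F,B_R)&\ge L(F\cap B_R,\,F^c\cap N)+L(F^c\cap B_R,\,F\cap N)\\
&\ge \pi R^2\cdot\frac{3\pi R^2}{2}\cdot(3R)^{-2-\sigma}\ge\frac{\pi^2}{18}\,R^{2-\sigma}>\frac12R^{2-\sigma}.
\end{align*}

For~$\sigma=1$ we use a standard calibration argument. Take~$\zeta\in C^\infty_c(B_{R+\Upsilon},[0,1])$ with~$\zeta=1$ in~$B_R$, and~$\eta\in C^\infty_c((0,R),[0,1])$ with~$\int_0^R\eta>R/2$. The divergence of the field~$V:=(-\eta(y)\,\zeta(x,y),\,0)$ vanishes in~$B_R$, so it has the same integral over~$F$ and over~$\tilde E$. Hence, by~\eqref{CLASSICAL},
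\[
\Per(F,B_{R+\Upsilon})\ge\int_{\tilde E}{\rm div}\,V\,dX
=-\int_0^R\eta(y)\int_0^{+\infty}\partial_x\zeta(x,y)\,dx\,dy=\int_0^R\eta(y)\,dy>\frac R2.\qedhere
\]
\end{proof}

\subsection{Minimality in large balls}

Lemma~\ref{LOWER} has the following consequence:

\begin{proposition}\label{LARGE}
If~$\Phi$ is constant on~$\left[\frac12R^{2-\sigma},\,P(R)\right]$, then~$(\tilde u,\tilde E)$ is a minimal pair in~$B_R$.
\end{proposition}

\begin{proof}
Let~$(v,F)$ be a competitor. Since~$\tilde u$ is harmonic, $\int_{B_R}|\nabla v|^2\ge\int_{B_R}|\nabla\tilde u|^2$. By Lemma~\ref{LOWER} and the monotonicity of~$\Phi$,
$$
\Phi\Big(\PPer_\sigma(F,B_R)\Big)\ge\Phi\Big(\tfrac12R^{2-\sigma}\Big)=\Phi\big(P(R)\big).
$$
Adding the two inequalities gives~$\En_{B_R}(v,F)\ge\En_{B_R}(\tilde u,\tilde E)$.
\end{proof}

\subsection{Loss of minimality in small balls}

We now lower the perimeter of the cross by filling in a square centered at its vertex. For~$\rho>0$, let
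$$
E_\rho:=\begin{cases}
\tilde E\cup\{|x|+|y|<\rho\} & \mbox{if }\sigma=1,\\
\tilde E\cup(-\rho,\rho)^2 & \mbox{if }\sigma\in(0,1).
\end{cases}
$$
In both cases, $E_\rho$ agrees with~$\tilde E$ outside~$B_{2\rho}$.

\begin{lemma}\label{FILL}
There is~$a>0$, depending only on~$\sigma$, such that
$$
\PPer_\sigma(E_\rho,B_r)=P(r)-a\rho^{2-\sigma}\qquad\mbox{whenever }0<2\rho<r.
$$
\end{lemma}

\begin{proof}
If~$\sigma=1$, four boundary segments of length~$\rho$ are replaced by two of length~$\sqrt2\,\rho$, and so~$a=4-2\sqrt2$.

Let~$\sigma\in(0,1)$ and~$S:=(0,\rho)\times(-\rho,0)$, so that~$E_\rho$ is the disjoint union of~$\tilde E$, $S$ and~$-S$. Note that~$L(S,\tilde E)\le P(r)<+\infty$. Caffarelli's observation is that
\begin{equation}\label{BALANCE}
L(S,\tilde E)=L(S,\tilde E^c\setminus S).
\end{equation}
To prove it, consider the strip~$\Sigma:=\R\times(-\rho,0)$ and the reflections in the lines~$\{y=-\rho/2\}$ and~$\{x=\rho/2\}$, both of which map~$S$ onto itself. Outside~$\Sigma$, the first reflection changes the sign of~$y$ and preserves~$x$, so it maps~$\tilde E\setminus\Sigma$ onto~$\tilde E^c\setminus\Sigma$. The second maps~$\tilde E\cap\Sigma=\Sigma\cap\{x<0\}$ onto~$\Sigma\cap\{x>\rho\}=(\tilde E^c\cap\Sigma)\setminus S$. Since~$L$ is invariant under isometries, \eqref{BALANCE} follows by adding the two contributions.

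In passing from~$\tilde E$ to~$E_\rho$, the squares~$S$ and~$-S$ stop interacting with~$\tilde E$ and start interacting with~$E_\rho^c$, and nothing else changes in~\eqref{FRACTIONAL}. The two squares contribute equally, by the symmetry~$X\mapsto-X$. Using~\eqref{BALANCE}, and the fact that~$\tilde E^c\setminus S$ is the disjoint union of~$E_\rho^c$ and~$-S$, we get
$$
P(r)-\Per_\sigma(E_\rho,B_r)=2\Big(L(S,\tilde E)-L(S,E_\rho^c)\Big)=2L(S,-S).
$$
The last quantity is positive and finite, and by scaling it has the form~$a\rho^{2-\sigma}$.
\end{proof}

For small~$\rho$, this gain outweighs the cost of adapting the function to the new set:

\begin{proposition}\label{SMALL}
If~$\Phi$ has a left derivative~$\lambda\in(0,+\infty)$ at~$P(r)$, then~$(\tilde u,\tilde E)$ is not a minimal pair in~$B_r$.
\end{proposition}

\begin{proof}
Fix~$\psi\in C^\infty(\R^2,[0,1])$ with~$\psi=0$ in~$B_2$ and~$\psi=1$ outside~$B_3$, and set
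$$
u_\rho(X):=\psi(X/\rho)\,\tilde u(X).
$$
This function vanishes in~$B_{2\rho}$, is a nonnegative multiple of~$\tilde u$ at each point, and equals~$\tilde u$ outside~$B_{3\rho}$. Hence, for~$3\rho<r$, the pair~$(u_\rho,E_\rho)$ is a competitor for~$(\tilde u,\tilde E)$ in~$B_r$. Since~$u_\rho(X)=\rho^2u_1(X/\rho)$, its Dirichlet energy in~$B_{3\rho}$ is~$C\rho^4$, where~$C:=\int_{B_3}|\nabla u_1|^2$. By Lemma~\ref{FILL},
\begin{align*}
\En_{B_r}(u_\rho,E_\rho)-\En_{B_r}(\tilde u,\tilde E)
&\le C\rho^4+\Phi\big(P(r)-a\rho^{2-\sigma}\big)-\Phi\big(P(r)\big)\\
&=-\lambda a\rho^{2-\sigma}+o(\rho^{2-\sigma})
\end{align*}
as~$\rho\searrow0$ with~$r$ fixed. This is negative for small~$\rho$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{MAIN}}

By~\eqref{P}, and by Lemma~\ref{LOWER} with~$F:=\tilde E$,
$$
2\le\tfrac12\,4^{2-\sigma}<P(4)=K_o<+\infty.
$$
Since~$\Phi$ is constant on~$[2,K_o]$, Proposition~\ref{LARGE} shows that~$(\tilde u,\tilde E)$ is minimal in~$B_4$.

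Next, define~$r_o$ by~$P(r_o)=1$. Explicitly, $r_o=\frac14-\Upsilon$ if~$\sigma=1$, and~$r_o=c_\sigma^{-1/(2-\sigma)}$ otherwise. As~$P$ is increasing, we have~$r_o<4$, and~$P(r)\in(0,1]$ for every~$r\in(0,r_o]$. For such~$r$, the left derivative of~$\Phi$ at~$P(r)$ is~$\gamma P(r)^{\gamma-1}>0$. By Proposition~\ref{SMALL}, $(\tilde u,\tilde E)$ is not minimal in~$B_r$.\qed

\end{document}
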